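\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Gradient Estimate for Hypersurfaces in Hyperbolic Space\\ with Support Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the global correspondence of Bonini, Espinar and Qing between uniformly horospherically convex hypersurfaces in $\Hy^{n+1}$ and complete conformal metrics on domains in $\Sp^n$, and of their theorem that the normal flow eventually makes these hypersurfaces embedded. Both follow from one observation: if $u^{-2}|dy|^2$ is a complete metric on a domain in $\R^n$ with Schouten tensor bounded from below, then $u$, extended by zero, is Lipschitz. The proof removes the regularity assumption on the boundary at infinity from the embedding theorem. In the noncompact case it also shows that the leaves of the flow are vertical graphs after an explicit time.
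\end{abstract}

\section{Introduction}

Building on work of Epstein \cite{Eps}, Espinar, G\'alvez and Mira \cite{EGM} showed that a horospherically convex hypersurface $\phi:M^n\to\Hy^{n+1}$ is locally described by the conformal metric $\hat g=e^{2\rho}g_{\Sp^n}$, where $\rho$ is its horospherical support function. The principal curvatures $\kappa_i$ of $\phi$ and the eigenvalues $\lambda_i$ of the Schouten tensor of $\hat g$ satisfy
\begin{equation}\label{relation}
\lambda_i=\frac12-\frac1{1-\kappa_i},
\end{equation}
and the normal flow of $\phi$ is
\begin{equation}\label{flow}
\phi_t=\frac{e^{\rho+t}}2\Big(1+e^{-2\rho-2t}\big(1+|\nabla\rho|^2\big)\Big)(1,x)+e^{-\rho-t}(0,-x+\nabla\rho).
\end{equation}
The main theorem of Bonini, Espinar and Qing is the global form of this correspondence \cite[Theorems 1.5 and 3.1]{BEQ}. Throughout, $n\ge2$, all objects are smooth, and hypersurfaces and domains are connected. Definitions are recalled in Section \ref{local}.

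\begin{theorem}\label{correspondence}
Let $\phi:M^n\to\Hy^{n+1}$ be a complete, uniformly horospherically convex immersion whose Gauss map $G$ is injective. Then its horospherical metric on $G(M^n)$ is complete and has bounded curvature, $\phi$ is proper, and
\[
\partial_\infty\phi(M^n)=\partial G(M^n).
\]
Conversely, let $e^{2\rho}g_{\Sp^n}$ be a complete metric of bounded curvature on a domain $\Omega\subset\Sp^n$. Then, for all large $t$, the map $\phi_t$ in \eqref{flow} is a proper, complete, uniformly horospherically convex immersion. Its principal curvatures are bounded, its Gauss map is the identity, and
\[
\partial_\infty\phi_t(\Omega)=\partial\Omega.
\]
\end{theorem}

The applications in \cite{BEQ} rest on a companion result, that the leaves $\phi_t$ are eventually embedded when $\partial\Omega$ is a disjoint union of smooth closed submanifolds \cite[Theorems 1.3 and 3.6]{BEQ}. This hypothesis is kept in \cite{BQZ,BMQ}. We prove the result without it.

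\begin{theorem}\label{embedding}
In either situation of Theorem \ref{correspondence}, $\phi_t$ is a proper embedding for all large $t$.

Moreover, suppose that the domain $\Omega$ of the metric is not all of $\Sp^n$ and that $|\lambda_i|\le\Lambda$. Then it suffices that $e^{2t}>2\Lambda$, and $\phi_t(\Omega)$ is then a vertical graph over $\Omega$ in any half-space model whose point at infinity lies outside $\Omega$.
\end{theorem}

The difficulty in Theorem \ref{correspondence} is to control $\phi_t$ near $\partial\Omega$. In \cite{BEQ} this is done for $n\ge3$ by quoting a result of Chang, Hang and Yang \cite[Proposition 8.1]{CHY}, which is proved by Moser iteration. Bonini, Qing and Zhu \cite{BQZ} saw that an ODE argument can be used instead, and so covered $n=2$. They show that $e^{2\rho}+|\nabla\rho|^2\to\infty$ at $\partial\Omega$ by a Riccati comparison and a continuity argument on small balls, using both bounds on the Schouten tensor. The embedding theorem has required a separate and longer proof. In \cite{BEQ}, compact pieces are treated with geodesic defining functions and Rauch comparison. Each end is then sliced by totally geodesic subspaces, in three cases according to the dimension of its boundary, with the help of the theorem of do Carmo and Warner \cite{dCW}.

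Here one estimate serves for both theorems. If $\Omega\ne\Sp^n$, project stereographically from a point \emph{outside} $\Omega$ and write $\hat g=u^{-2}|dy|^2$. By following a single gradient line of $u$ we show that, for a complete metric,
\begin{equation}\label{key}
2\lambda_i\ge-k^2\ \text{ for all } i\qquad\Longrightarrow\qquad |Du|\le k .
\end{equation}
In the half-space model $\phi_t(y)$ lies within Euclidean distance $2e^{-t}u(y)$ of $y$, so Theorem \ref{correspondence} follows at once. The same estimate makes the vertical projection of $\phi_t$ a covering of $\Omega$ homotopic to the identity, which gives Theorem \ref{embedding}.

Several ingredients have precedents. The local formulas are those of \cite{Eps,EGM}, and we include their short proofs. For the Poincar\'e metric of a simply connected plane domain, \eqref{key} is Pommerenke's bound for the order of a conformal map in terms of its Schwarzian norm \cite{Po}. For $k=1$, the function $q$ in our proof of \eqref{key} is a constant multiple of the vertical component of the Euclidean unit normal divided by the height. Quotients of this kind appear in the gradient estimates of Guan and Spruck \cite{GS}. The graph property should be compared with \cite[Theorem 1.1]{GSS}, where the hypersurface is locally strictly convex and is assumed to have compact asymptotic boundary in $\R^n$. Deducing embeddedness from a covering map is the classical idea behind Hadamard's theorem on ovaloids. None of these results is used below.

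Section \ref{local} collects the local formulas. Section \ref{global} contains the gradient estimate and the proofs of the two theorems.

\section{Local Theory}\label{local}

In this section we fix notation and derive the formulas of \cite{Eps,EGM} that we need.

\subsection{Horospherical Metrics and Normal Flows}

We regard $\Hy^{n+1}$ as the hyperboloid $\{p:\ip pp=-1,\ p^0>0\}$ in Minkowski space $\R^{1,n+1}$, and a point $x$ of its ideal boundary $\Sp^n$ as the null ray through $(1,x)$. The union $\Hy^{n+1}\cup\Sp^n$ has the topology of the closed Poincar\'e ball, and $\partial_\infty\phi(M^n)$ is the set of points of $\Sp^n$ in the closure of $\phi(M^n)$.

\begin{definition}
Let $\phi:M^n\to\Hy^{n+1}$ be an immersion with unit normal $\eta$ and principal curvatures given by $d\eta(e_i)=-\kappa_i\,d\phi(e_i)$. It is \emph{horospherically convex} if all $\kappa_i<1$, and \emph{uniformly} so if all $\kappa_i\le\kappa_0$ for a constant $\kappa_0<1$. Its \emph{support function} $\rho$ and \emph{Gauss map} $G:M^n\to\Sp^n$ are defined by
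\[
\phi+\eta=e^\rho(1,G).
\]
Its \emph{horospherical metric} is the metric $e^{2\rho}G^*g_{\Sp^n}$ induced by $\phi+\eta$. Its \emph{normal flow} is $\phi\cosh t+\eta\sinh t$.
\end{definition}

The Schouten tensor of a metric $\hat g=e^{2\rho}g_{\Sp^n}$ on $\Omega\subset\Sp^n$, viewed as an endomorphism by means of $\hat g$, is
\begin{equation}\label{schouten}
AX=e^{-2\rho}\Big(-\nabla_X\nabla\rho+d\rho(X)\nabla\rho+\tfrac12\big(1-|\nabla\rho|^2\big)X\Big),
\end{equation}
where derivatives and norms refer to $g_{\Sp^n}$. Its eigenvalues are the $\lambda_i$. For $n\ge3$ the Weyl tensor vanishes, so $\hat g$ has bounded curvature exactly when the $\lambda_i$ are bounded. For $n=2$ we follow \cite{BQZ}: we define $A$ by \eqref{schouten}, and bounded curvature means that the $\lambda_i$ are bounded.

\begin{lemma}[\cite{EGM}]\label{loc}
{\rm(a)} Suppose that $\hat g=e^{2\rho}g_{\Sp^n}$ satisfies $2\lambda_i<e^{2t}$ on $\Omega$. Then $\phi_t$ in \eqref{flow} is an immersion whose Gauss map is the identity. In a $\hat g$-orthonormal eigenbasis of $A$, its first fundamental form and principal curvatures are
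\begin{equation}\label{forms}
(I_t)_{ij}=\tfrac14e^{-2t}(e^{2t}-2\lambda_i)^2\delta_{ij},\qquad
\kappa_i^t=-\frac{e^{2t}+2\lambda_i}{e^{2t}-2\lambda_i}.
\end{equation}

{\rm(b)} Suppose that $\phi$ is horospherically convex and $G$ is injective. Then $G$ is a diffeomorphism onto a domain $\Omega$. With $x=G$ as parameter, the normal flow of $\phi$ is \eqref{flow}, and \eqref{relation} holds.
\end{lemma}

\begin{proof}
For any function $\rho$ on $\Omega$ put
\[
\psi=e^\rho(1,x),\qquad \chi=e^{-\rho}\Big(\tfrac12(1+|\nabla\rho|^2)(1,x)+(0,\nabla\rho-x)\Big),
\]
so that $\phi_t=\frac12e^t\psi+e^{-t}\chi$. The map $\psi$ is null and induces $\hat g$, and
\begin{equation}\label{null}
\ip\chi\chi=0,\qquad \ip\chi\psi=-1,\qquad \ip\chi{d\psi}=0.
\end{equation}
Thus $\psi$ and $\chi$ span the two null lines of the normal plane of $\psi$, and \eqref{null} determines $\chi$. Differentiating \eqref{null} shows that $d\chi(X)$ is orthogonal to this plane, so it equals $d\psi(X')$ for some $X'$. The components of these two vectors along $T_x\Sp^n$ are $-e^\rho AX$ and $e^\rho X'$. Hence $d\chi=-d\psi\circ A$.

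(a) By \eqref{null}, $\phi_t$ takes values in $\Hy^{n+1}$, and $\eta_t=\frac12e^t\psi-e^{-t}\chi$ is a unit normal with $\phi_t+\eta_t=e^t\psi$. The claims follow from
\[
d\phi_t=d\psi\circ(\tfrac12e^t-e^{-t}A),\qquad d\eta_t=d\psi\circ(\tfrac12e^t+e^{-t}A).
\]

(b) For orthonormal principal directions $e_i$ we have $d(\phi\pm\eta)(e_i)=(1\mp\kappa_i)\,d\phi(e_i)$, so
\begin{equation}\label{metrics}
e^{2\rho}G^*g_{\Sp^n}(e_i,e_j)=(1-\kappa_i)^2\delta_{ij}.
\end{equation}
Therefore $G$ is an injective local diffeomorphism. With $x=G$ as parameter, $\phi+\eta=\psi$, and $\frac12(\phi-\eta)$ satisfies \eqref{null}, so it equals $\chi$. This gives $\phi_t=\phi\cosh t+\eta\sinh t$. Finally, $d\chi=-d\psi\circ A$ gives $\frac12(1+\kappa_i)=-\lambda_i(1-\kappa_i)$, which is \eqref{relation}.
\end{proof}

Whether or not $\phi_t$ is an immersion, \eqref{null} also gives
\begin{equation}\label{envelope}
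\ip{\phi_t}\psi=-e^{-t},\qquad \ip{\phi_t}{d\psi}=0,\qquad \ip{\phi_s}{\phi_t}=-\cosh(t-s).
\end{equation}

\subsection{The Half-Space Model}

Suppose that $\Omega\neq\Sp^n$. After a rotation, any chosen point outside $\Omega$ is the north pole. Stereographic projection $x\mapsto y$ from that point identifies $\Omega$ with a domain in $\R^n$, and
\[
\hat g=u^{-2}|dy|^2,\qquad u=\tfrac12(1+|y|^2)e^{-\rho}.
\]
With $D$ the Euclidean derivative, \eqref{schouten} takes the usual form
\begin{equation}\label{A}
A=uD^2u-\tfrac12|Du|^2I.
\end{equation}
For $Y\in\R^n$ and $h\ge0$ let
\[
E(Y,h)=\Big(\tfrac12(|Y|^2+h^2+1),\ Y,\ \tfrac12(|Y|^2+h^2-1)\Big).
\]
Then $(Y,h)\mapsto E(Y,h)/h$ is the standard isometry from the upper half-space to the hyperboloid, and $\psi(y)=E(y,0)/u(y)$.

Fix $t$, put $v=e^{-t}u$, and let $(Y,h)$ be the half-space coordinates of $\phi_t(y)$. By \eqref{envelope}, the function
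\[
z\longmapsto -e^t\ip{\phi_t(y)}{\psi(z)}=\frac{|z-Y|^2+h^2}{2h\,v(z)}
\]
has a critical point with value $1$ at $z=y$. That is, $|y-Y|^2+h^2=2hv$ and $y-Y=hDv$. Solving, we obtain Epstein's formula
\begin{equation}\label{epstein}
\phi_t(y)=(Y,h),\qquad h=\frac{2v}{1+|Dv|^2},\qquad Y=y-hDv .
\end{equation}
Differentiating gives $Dh=2(I-hD^2v)Dv/(1+|Dv|^2)$, and \eqref{A} gives $I-hD^2v=(I-2e^{-2t}A)/(1+|Dv|^2)$. Hence
\begin{equation}\label{DY}
DY=\Big(I-\frac{2\,Dv\otimes Dv}{1+|Dv|^2}\Big)\,\frac{I-2e^{-2t}A}{1+|Dv|^2}.
\end{equation}
In particular, $DY$ is invertible wherever $|Dv|<1$ and all $2\lambda_i<e^{2t}$.

\section{Global Theory}\label{global}

We first prove the gradient estimate, and then deduce the correspondence and the embeddedness from it.

\subsection{Completeness vs Gradient Bounds}

\begin{lemma}\label{lipschitz}
Suppose that $\hat g=u^{-2}|dy|^2$ is a complete metric on a domain $\Omega\subset\R^n$ with all $2\lambda_i\ge-k^2$, where $k\ge0$. Then $|Du|\le k$ in $\Omega$, and the extension of $u$ by zero is $k$-Lipschitz on $\R^n$.
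\end{lemma}

\begin{proof}
Let $q=(|Du|^2-k^2)/u$. By \eqref{A},
\[
u^2Dq=(2A+k^2I)Du,\qquad\text{so}\qquad Dq\cdot Du\ge0.
\]
Suppose that $q(y_0)=c>0$. Put $s_0=u(y_0)$, and let $\gamma:[s_0,s_1)\to\Omega\cap\{Du\ne0\}$ be the maximal forward integral curve of $Du/|Du|^2$ starting at $y_0$. Along $\gamma$ we have $u=s$ and $q\ge c$, hence $|Du|^2\ge cs$. The $\hat g$-length of $\gamma$ is therefore
\[
\int_{s_0}^{s_1}\frac{ds}{s\,|Du|}\le\int_{s_0}^\infty\frac{ds}{\sqrt c\,s^{3/2}}<\infty .
\]
By completeness, $\gamma(s)$ tends to some $y_1\in\Omega$ as $s\to s_1$. Then $s_1=u(y_1)<\infty$ and $|Du(y_1)|^2\ge cs_1>0$, so $\gamma$ can be continued. This contradiction proves $|Du|\le k$.

It remains to check that $u(y)\le u(y')+k|y-y'|$ for $y\in\Omega$ and $y'\in\R^n$. This is clear if the segment $[y,y']$ lies in $\Omega$. Otherwise, let $z$ be its first point outside $\Omega$. By completeness $[y,z)$ has infinite $\hat g$-length, so $\inf_{[y,z)}u=0$. Hence $u(y)\le k|y-z|\le k|y-y'|$.
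\end{proof}

From now on $u$ and $v=e^{-t}u$ are extended by zero to $\R^n$.

\subsection{The Boundary at Infinity}

\begin{lemma}\label{boundary}
Suppose that $\hat g=e^{2\rho}g_{\Sp^n}$ is a complete metric on a domain $\Omega\subset\Sp^n$ with the $\lambda_i$ bounded from below. Then, for every $t$, we have $\phi_t(x)\to\xi$ as $x\to\xi\in\partial\Omega$. Consequently $\phi_t$ is proper and $\partial_\infty\phi_t(\Omega)=\partial\Omega$.
\end{lemma}

\begin{proof}
If $\Omega=\Sp^n$ there is nothing to prove, so we use the half-space model and take $k$ as in Lemma \ref{lipschitz}. By \eqref{envelope}, $\phi_s(x)$ and $\phi_t(x)$ are at hyperbolic distance $|t-s|$, so they have the same limits in $\Sp^n$. We may therefore assume $e^t>2k$. By \eqref{epstein},
\[
|\phi_t(y)-(y,0)|=\frac{2v}{\sqrt{1+|Dv|^2}}\le 2e^{-t}u(y).
\]
If $y\to\xi\in\partial\Omega\cap\R^n$, then $u(y)\to0$ by Lemma \ref{lipschitz}, so $\phi_t(y)\to(\xi,0)$. If $|y|\to\infty$, the same lemma gives $|\phi_t(y)|\ge|y|-2e^{-t}(u(0)+k|y|)\to\infty$. This proves the first claim. The second follows because $\Omega\cup\partial\Omega$ is compact in $\Sp^n$.
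\end{proof}

\begin{proof}[Proof of Theorem \ref{correspondence}]
Let $\phi$ be as in the first part, with $\kappa_i\le\kappa_0<1$, and apply Lemma \ref{loc}(b). By \eqref{metrics}, the horospherical metric is at least $(1-\kappa_0)^2$ times the induced metric, so it is complete. By \eqref{relation}, $\frac12-\frac1{1-\kappa_0}\le\lambda_i<\frac12$, so its curvature is bounded. Lemma \ref{boundary} with $t=0$ gives the remaining claims.

Conversely, let $\hat g$ be complete with $|\lambda_i|\le\Lambda$, and let $e^{2t}>2\Lambda$. By Lemma \ref{loc}(a), $\phi_t$ is an immersion whose Gauss map is the identity. By \eqref{forms}, $I_t$ is at least a positive multiple of $\hat g$, hence complete, and the $\kappa_i^t$ are negative and bounded. Lemma \ref{boundary} again gives the rest.
\end{proof}

\subsection{Embeddedness}

\begin{proof}[Proof of Theorem \ref{embedding}]
By Theorem \ref{correspondence} and Lemma \ref{loc}(b), it is enough to consider \eqref{flow} for a complete metric on $\Omega$ with $|\lambda_i|\le\Lambda$. Let $e^{2t}>2\Lambda$. We have just seen that $\phi_t$ is a proper immersion, so it is an embedding as soon as it is injective.

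If $\Omega=\Sp^n$, then
\[
\frac{\phi_t}{\phi_t^0}=\frac{\psi+2e^{-2t}\chi}{\psi^0+2e^{-2t}\chi^0}\longrightarrow(1,x)\qquad\text{in $C^1(\Sp^n)$ as $t\to\infty$}.
\]
Embeddings of a compact manifold form an open set in $C^1$, so $\phi_t$ is injective for large $t$.

If $\Omega\ne\Sp^n$, write $\phi_t=(Y,h)$ as in \eqref{epstein}. By Lemma \ref{lipschitz}, $v$ is $\theta$-Lipschitz on $\R^n$, where $\theta=e^{-t}\sqrt{2\Lambda}<1$. Hence $Y$ is a local diffeomorphism, by \eqref{DY}. Moreover,
\[
|Y(y)-y|=\frac{2|Dv|}{1+|Dv|^2}\,v(y)\le v(y).
\]
Every point $z$ of the segment from $y$ to $Y(y)$ therefore satisfies
\[
v(z)\ge(1-\theta)v(y),\qquad v(z)\le(1+\theta)v(y),\qquad |z|\ge(1-\theta)|y|-v(0).
\]
Since $\Omega=\{v>0\}$, the first inequality shows that $Y$ maps $\Omega$ into $\Omega$ and is homotopic to the identity within $\Omega$. The other two show that $Y:\Omega\to\Omega$ is proper, because the compact sets $\{v\ge1/j,\ |y|\le j\}$ exhaust $\Omega$.

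A proper local diffeomorphism of a connected manifold to itself is a covering. As $Y$ is homotopic to the identity, it is surjective on fundamental groups, so this covering has one sheet. Thus $Y$ is a diffeomorphism of $\Omega$. It follows that $\phi_t$ is injective and that its image is the graph of $h\circ Y^{-1}$ over $\Omega$.
\end{proof}

\begin{remark}
The constants in Lemma \ref{lipschitz} and Theorem \ref{embedding} cannot be improved. For the cylindrical metric, given by $u=|y|$ on $\R^n\setminus\{0\}$, the $\lambda_i$ are $\pm\frac12$ and $|Du|=1$. At the borderline time $t=0$, formula \eqref{epstein} gives $\phi_0(y)=(0,|y|)$, so the leaf collapses onto a geodesic.
\end{remark}

\end{document}
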